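\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\title[A Short Proof for a Hyperbolic Inverse Problem]{A Short Proof of Uniqueness in a Hyperbolic Inverse Problem on Complete Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
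Saksala and Shedlock proved that the local source-to-solution map of a wave equation determines a complete Riemannian manifold, together with arbitrary smooth real magnetic and electric potentials, up to an isometry and a gauge. We give a short proof of their theorem in its full generality. Equal data yield a unitary operator between the $L^2$-spaces of the two manifolds. Belishev's algebraic form of the Boundary Control method, combined with elliptic regularity, shows that this operator is composition with a diffeomorphism followed by multiplication by a smooth function. The diffeomorphism is the isometry and the function is the gauge. The proof uses no cut loci, no reconstruction from travel time data, and no focusing of waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that waves sent and recorded in an open subset of a complete Riemannian manifold determine the manifold and the lower order terms of a symmetric wave operator. The theorem is due to Saksala and Shedlock \cite{SS}. Their proof applies the Boundary Control method (BC-method) twice. The first application produces travel time data, from which the topology, the smooth structure and the metric are recovered in turn. The second localizes waves to sets that shrink to a point, and produces the gauge.

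We work instead with a single object, the unitary operator $U$ that matches the waves generated by the same source on the two manifolds. We prove that
\[
Uv=\kappa\,(v\circ\Phi)
\]
for a diffeomorphism $\Phi$ and a smooth function $\kappa$, and read the theorem off this formula. The only deep result that we quote is Tataru's unique continuation theorem, on which \cite{SS} also rests, and we need only its local form. The other tools are textbook ones: the smooth Cauchy problem, interior elliptic regularity, the Hopf--Rinow and Stone--Weierstrass theorems, and Gelfand duality.

\subsection{Problem Setting and the Main Result}

All manifolds are smooth, of positive dimension and without boundary. Consider a complete connected Riemannian manifold $(N,g)$ carrying a smooth real one-form $A$ and a smooth real function $V$. No bounds are imposed on $A$ or $V$. The magnetic Schr\"odinger operator
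\begin{equation}\label{eq:L}
\begin{aligned}
\cL_{g,A,V}\,u&=(d+iA)^*(d+iA)u+Vu\\
&=-\Delta_gu-2i\langle A,du\rangle_g+(id^*A+|A|_g^2+V)u
\end{aligned}
\end{equation}
is symmetric on the space $C_0^\infty(N)$ of smooth compactly supported functions, with respect to $(u,v)=\int_Nu\overline v\,dV_g$. Given a nonempty open set $\cX\subset N$ and a source $f\in C_0^\infty((0,\infty)\times\cX)$, let $u^f$ be the smooth solution of
\begin{equation}\label{eq:wave}
(\p_t^2+\cL_{g,A,V})u=f\ \text{ in }(0,\infty)\times N,\qquad u(0,\cdot)=\p_tu(0,\cdot)=0.
\end{equation}
The \emph{local source-to-solution map} is $\Lambda_{g,A,V,\cX}f=u^f|_{(0,\infty)\times\cX}$.

\begin{hypothesis}\label{hyp}
The tuples $(N_j,g_j,A_j,V_j,\cX_j)$, $j=1,2$, are as above, and $\phi\colon\cX_1\to\cX_2$ is a diffeomorphism. With $\tilde\phi(t,x)=(t,\phi(x))$, every $f\in C_0^\infty((0,\infty)\times\cX_2)$ satisfies
\[
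(\Lambda_{g_2,A_2,V_2,\cX_2}f)\circ\tilde\phi=\Lambda_{g_1,A_1,V_1,\cX_1}(f\circ\tilde\phi).
\]
\end{hypothesis}

The result to be proved is \cite[Theorem 1.1]{SS}.

\begin{thm}\label{thm:main}
Under Hypothesis \ref{hyp} there are a unique diffeomorphism $\Phi\colon N_1\to N_2$ and a unique smooth function $\kappa\colon N_1\to\C$ with the following properties:
\begin{itemize}
\item $\Phi|_{\cX_1}=\phi$,
\item $\kappa=1$ on $\cX_1$ and $|\kappa|=1$ on $N_1$,
\item $g_1=\Phi^*g_2$,
\item $A_1=\Phi^*A_2+i\kappa^{-1}d\kappa$,
\item $V_1=\Phi^*V_2$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:finite}
Suppose that $d_{g_j}(p,\cX_j)<T/2$ for all $p\in N_j$ and $j=1,2$. Then sources and observations in the time interval $(0,T)$ suffice. This includes the finite time statement made for closed manifolds in \cite[Remark 1.2]{SS}.
\end{rem}

\subsection{Previous Literature}

The BC-method goes back to Belishev \cite{B87} and, on manifolds, to Belishev and Kurylev \cite{BK}; the monograph \cite{KKL} gives a full account. Its two basic tools are Blagovestchenskii's identity \cite{Bl} and the approximate controllability that follows from Tataru's theorem \cite{Ta}. Helin, Lassas, Oksanen and Saksala \cite{HLOS} treated the case $A=0$, $V=0$ of Theorem \ref{thm:main}, and the geometric half of \cite{SS} builds on their lemmas. Kurylev, Oksanen and Paternain \cite{KOP} recovered connections on compact manifolds with boundary by iterating a local reconstruction. Recent work treats disjoint source and observation sets \cite{LLSSZ,Yl} and nonsmooth spaces \cite{HL}.

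Our argument joins two known ideas. The first is the algebraic BC-method of Belishev \cite{B09} and Belishev--Demchenko \cite{BD}, which is the closest precedent for this paper. For the Laplacian on a compact manifold with boundary, they show that the data determine a unitary copy of the operators of multiplication by distance functions. These generate the algebra of continuous functions, so Gelfand duality gives the manifold as a topological space. They then obtain charts and the metric from distance coordinates and the eikonal equation. Proposition \ref{prop:top} is their topological step, adapted to interior data and noncompact manifolds.

The second idea comes from the rigidity theorems of Arendt, Biegert and ter Elst \cite{ABE} and of Arendt and Kennedy \cite{AK}. They study operators that intertwine two Laplacians and are \emph{assumed} to preserve order or disjointness of supports, and show that these come from isometries. In \cite{ABE}, as here, smoothness is obtained from elliptic regularity.

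The contribution of this paper is to observe that the first idea supplies the locality assumed in the second, and that the combination works for all smooth real $A$ and $V$, with no need for a self-adjoint realization of $\cL_{g,A,V}$. The lower order terms then require no analysis of their own. Propositions \ref{prop:U}, \ref{prop:top} and \ref{prop:smooth}, followed by a comparison of coefficients, replace Sections 3 and 4 of \cite{SS} together with the lemmas imported there.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Section \ref{sec:prelim} proves the two basic tools of the BC-method. For sources that are even in time, both come from one integration by parts (Lemma \ref{lem:blago} and Theorem \ref{thm:control}). In Section \ref{sec:geometry} they give a unitary operator $U$ that intertwines the two Schr\"odinger operators and respects domains of influence (Proposition \ref{prop:U}). The latter property yields a homeomorphism $\Phi$ (Proposition \ref{prop:top}), and the former makes $\Phi$ and $\kappa$ smooth (Proposition \ref{prop:smooth}). Comparing the coefficients of the two operators gives the metric and, in Section \ref{sec:lower}, the potentials.

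\section{Preliminary Material}\label{sec:prelim}

Here we work on one manifold and write $\cL=\cL_{g,A,V}$ and $P=\p_t^2+\cL$. Subsection \ref{sub:cauchy} recalls the Cauchy problem, Subsection \ref{sub:ucp} concerns unique continuation, and Subsection \ref{sub:tools} derives the two tools.

The notation $(\psi,v)$ also denotes the sesquilinear pairing of $\psi\in C_0^\infty(N)$ with a distribution $v\in\cD'(N)$. For a nonempty open set $Y\subset N$ and $r\in(0,\infty]$, the \emph{open domain of influence} is
\[
M(Y,r)=\{p\in N: d_g(p,Y)<r\},
\]
and we regard $L^2(M(Y,r))$ as a closed subspace of $L^2(N)$. Note that $M(Y,\infty)=N$. Elliptic regularity is used in the following form: if $E$ is a second order elliptic operator with smooth coefficients, and $E^kv\in H^s_{\mathrm{loc}}$ for a fixed $s\in\R$ and all $k\geq0$, then $v$ is smooth.

\subsection{The Cauchy Problem}\label{sub:cauchy}

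Completeness of $g$ makes $(\R\times N,-dt^2+g)$ globally hyperbolic, and $P$ is a normally hyperbolic operator on it. The following is therefore a special case of \cite[Theorems 3.2.11 and 3.2.12, Corollary 3.4.3]{BGP}.

\begin{thm}[Smooth Solutions]\label{thm:cauchy}\leavevmode
\begin{enumerate}
\item For each $f\in C_0^\infty(\R\times N)$, exactly one $u^f\in C^\infty(\R\times N)$ solves $Pu^f=f$ and vanishes at all times preceding the support of $f$. If $(t,p)\in\supp u^f$, then $d_g(p,q)\le t-s$ for some $(s,q)\in\supp f$.
\item For each $\psi\in C_0^\infty(N)$, exactly one $w^\psi\in C^\infty(\R\times N)$ solves $Pw^\psi=0$ with $w^\psi(0)=\psi$ and $\p_tw^\psi(0)=0$. It depends continuously on $\psi$ and is supported in $\{(t,p):d_g(p,\supp\psi)\le|t|\}$.
\end{enumerate}
\end{thm}

When $f$ is supported in $\{t>0\}$, the function $u^f$ is the solution of \eqref{eq:wave} extended by zero. By uniqueness, $f\mapsto u^f$ commutes with $\cL$ and with time translations, $w^\psi$ is even in $t$, and $\cL w^\psi=w^{\cL\psi}$.

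We call $w\in C^\infty(\R;\cD'(N))$ an \emph{even wave} if $Pw=0$ and $w(-t)=w(t)$. Every $v\in\cD'(N)$ is the value at $t=0$ of an even wave, namely the one defined by
\begin{equation}\label{eq:transpose}
(\psi,w(t))=(w^\psi(t),v),\qquad\psi\in C_0^\infty(N).
\end{equation}
Indeed, $\p_t^2(\psi,w(t))=-(w^{\cL\psi}(t),v)=-(\cL\psi,w(t))=-(\psi,\cL w(t))$.

\subsection{Unique Continuation}\label{sub:ucp}

The coefficients of $P$ do not depend on time, so the following theorem of \cite{Ta} applies. See also \cite[Theorem 2.66]{KKL} and the exposition \cite{LL}.

\begin{thm}[Tataru]\label{thm:tataru}
Let $w$ and $\rho$ be smooth near a point $z\in\R\times N$, with $Pw=0$ and $\rho$ real. Suppose that $|\p_t\rho(z)|<|\nabla_g\rho(z)|_g$ and that $w=0$ where $\rho<\rho(z)$. Then $w=0$ in a neighborhood of $z$.
\end{thm}

Its global consequence is well known. We deduce it using Calabi's device \cite{Ca} of moving the base point of a distance function.

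\begin{lem}\label{lem:ucp}
If $w\in C^\infty(\R\times N)$ solves $Pw=0$ and vanishes on $(-r,r)\times Y$, then $w(0)=0$ on $M(Y,r)$.
\end{lem}

\begin{proof}
Otherwise there are $(0,p)\in\supp w$, $x\in Y$ and $\delta>0$ with $\delta+d_g(x,p)<r$. The function
\[
\theta(t,q)=\sqrt{t^2+\delta^2}+d_g(x,q)
\]
is proper by completeness. Hence it attains its minimum over $\supp w$ at a point $z=(t_0,q_0)$, and $\theta(z)<r$. Thus $|t_0|<r$, which forces $q_0\notin Y$, and in particular $q_0\neq x$. Choose $y\ne q_0$ on a minimizing geodesic from $x$ to $q_0$, so close to $q_0$ that $d_g(y,\cdot)$ is smooth near $q_0$, and put
\[
\rho(t,q)=\sqrt{t^2+\delta^2}+d_g(x,y)+d_g(y,q).
\]
On $\supp w$ we have $\rho\ge\theta\ge\theta(z)=\rho(z)$. Moreover $|\p_t\rho(z)|<1=|\nabla_g\rho(z)|_g$. Theorem \ref{thm:tataru} gives $z\notin\supp w$, a contradiction.
\end{proof}

\subsection{Tools for the Inverse Problem}\label{sub:tools}

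Let $\cF(Y,r)$ be the space of those $f\in C_0^\infty((-r,r)\times Y)$ that are even in $t$. For such $f$ set
\[
Wf=\p_tu^f(0).
\]
Theorem \ref{thm:cauchy} shows that
\begin{equation}\label{eq:W}
Wf\in C_0^\infty(M(Y,r))\qquad\text{and}\qquad\cL Wf=W\cL f.
\end{equation}
Time symmetric sources are a familiar device in the BC-method, see \cite{B07}. They give the identity of \cite{Bl} a simple form.

\begin{lem}[Blagovestchenskii Identity]\label{lem:blago}
For $f,h\in\cF(Y,r)$ and any even wave $w$,
\begin{align}
(Wf,w(0))&=\frac12\int_\R(f(t),w(t))\,dt,\label{eq:green}\\
(Wf,Wh)&=\frac12\int_\R(f(t),\p_tu^h(t))\,dt.\label{eq:blago}
\end{align}
\end{lem}

\begin{proof}
The part of $\supp u^f$ in $\{t\le0\}$ is compact. As $\cL$ is symmetric,
\[
\frac{d}{dt}\big[(\p_tu^f,w)-(u^f,\p_tw)\big]=(f-\cL u^f,w)+(u^f,\cL w)=(f,w).
\]
Integrate over $(-\infty,0]$. Since $\p_tw(0)=0$ and $(f,w)$ is even in $t$, this gives \eqref{eq:green}.

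Since $\p_th$ is odd, the even part of $\p_tu^h$ is an even wave, and its value at $t=0$ is $Wh$. Insert it in \eqref{eq:green}. The odd part of $\p_tu^h$ integrates to zero against $f$, so \eqref{eq:blago} follows.
\end{proof}

The next theorem is a dual form of the higher order controllability in \cite{SS}. As there, we mollify in time and apply unique continuation. Elliptic regularity takes the place of their eigenfunction expansions on auxiliary closed manifolds.

\begin{thm}[Approximate Controllability]\label{thm:control}
If $v\in\cD'(N)$ and $(Wf,v)=0$ for all $f\in\cF(Y,r)$, then $v=0$ on $M(Y,r)$. In particular, $W\cF(Y,r)$ is dense in $L^2(M(Y,r))$.
\end{thm}

\begin{proof}
Let $w$ be the even wave \eqref{eq:transpose}. By \eqref{eq:green} it annihilates the even test functions on $(-r,r)\times Y$. Being even, it also annihilates the odd ones. Hence $w=0$ on $(-r,r)\times Y$.

Let $\eta_\eps\in C_0^\infty(-\eps,\eps)$ be a standard mollifier, $\eps<r$, and let $w_\eps=\eta_\eps*w$ be the convolution in $t$. Then $Pw_\eps=0$, and $w_\eps$ vanishes on $(-r+\eps,r-\eps)\times Y$. The operator $E=-\p_t^2+\cL$ is elliptic on $\R\times N$, and
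\[
E^kw_\eps=\big((-2\p_t^2)^k\eta_\eps\big)*w.
\]
On any bounded open set the right side belongs to $H^s_{\mathrm{loc}}$ with $s$ independent of $k$, because $w$ has finite Sobolev order on a slightly larger set and convolution in $t$ preserves this order. Thus $w_\eps$ is smooth, and Lemma \ref{lem:ucp} gives $w_\eps(0)=0$ on $M(Y,r-\eps)$. Finally, $w_\eps(0)\to v$ in $\cD'(N)$ as $\eps\to0$. The density statement follows from this and \eqref{eq:W}.
\end{proof}

\section{Recovery of the Geometry}\label{sec:geometry}

We now assume Hypothesis \ref{hyp}. Subsection \ref{sub:U} constructs the operator $U$, Subsection \ref{sub:top} extracts a homeomorphism from it, and Subsection \ref{sub:smooth} shows that this homeomorphism is a Riemannian isometry.

Objects belonging to $N_j$ carry the index $j$. We use $\phi$ to identify $\cX_1$ and $\cX_2$ with one manifold $\cX$, so that $\phi$ becomes the identity. By invariance under time translations, the hypothesis says that
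\begin{equation}\label{eq:data}
u_1^f=u_2^f\ \text{ on }\R\times\cX,\qquad\text{for all }f\in C_0^\infty(\R\times\cX).
\end{equation}
We put $\cF=\cF(\cX,\infty)$, and write $Y\Subset\cX$ if $Y$ is a nonempty open set with compact closure in $\cX$. For $Y\Subset\cX$ and $0<r<\infty$ the sets $M_j(Y,r)$ are relatively compact in $N_j$, and every compact subset of $N_j$ lies in one of them.

\subsection{The Unitary Operator}\label{sub:U}

\begin{lem}\label{lem:local}
On $\cX$ we have $\cL_1=\cL_2$ and $g_1=g_2$.
\end{lem}

\begin{proof}
Let $\psi\in C_0^\infty(\R\times\cX)$ and $f=P_1\psi$. Then $u_1^f=\psi$ by uniqueness, so $u_2^f=\psi$ on $\R\times\cX$ by \eqref{eq:data}. Hence $P_2\psi=f=P_1\psi$. The metrics are determined by the principal symbols.
\end{proof}

\begin{prop}\label{prop:U}
There is a unitary operator $U\colon L^2(N_2)\to L^2(N_1)$ such that
\begin{enumerate}
\item $(Uv)|_\cX=v|_\cX$ for all $v\in L^2(N_2)$;
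\item $U(1_{M_2(Y,r)}v)=1_{M_1(Y,r)}Uv$ for all $v\in L^2(N_2)$, $Y\Subset\cX$ and $r>0$;
\item $U$ maps $C_0^\infty(N_2)$ onto $C_0^\infty(N_1)$, and $\cL_1Uv=U\cL_2v$ for $v\in C_0^\infty(N_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $f,h\in\cF$, the right side of \eqref{eq:blago} is the same on both manifolds, by \eqref{eq:data} and Lemma \ref{lem:local}. Thus $(W_1f,W_1h)=(W_2f,W_2h)$. By Theorem \ref{thm:control}, $W_j\cF$ is dense in $L^2(N_j)$. Hence the rule
\[
UW_2f=W_1f,\qquad f\in\cF,
\]
defines a unitary operator.

(1) This holds for $v\in W_2\cF$ by \eqref{eq:data}, and for all $v$ by density.

(2) By Theorem \ref{thm:control}, $U$ maps $L^2(M_2(Y,r))$ onto $L^2(M_1(Y,r))$. Being unitary, it intertwines the orthogonal projections onto these subspaces.

(3) Let $v\in C_0^\infty(N_2)$ and $f\in\cF$. By Lemma \ref{lem:local} we have $\cL_1f=\cL_2f\in\cF$, so \eqref{eq:W} gives
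\[
(\cL_1W_1f,Uv)=(W_1\cL_1f,Uv)=(W_2\cL_2f,v)=(W_2f,\cL_2v)=(W_1f,U\cL_2v).
\]
Thus the distribution $\cL_1Uv-U\cL_2v$ annihilates $W_1\cF$, and it vanishes by Theorem \ref{thm:control}. By iteration, $\cL_1^kUv=U\cL_2^kv\in L^2(N_1)$ for every $k$, so $Uv$ is smooth. Its support is compact by (2). The same argument applies to $U^{-1}$.
\end{proof}

\subsection{Recovery of Topology}\label{sub:top}

We need the standard fact that distances to an open set separate points, see \cite{HLOS} and \cite[Section 3.2]{SS}. We recall its proof.

\begin{lem}\label{lem:separate}
Let $O$ be a nonempty open subset of a complete connected Riemannian manifold $(N,g)$. If $d_g(p,x)=d_g(q,x)$ for all $x\in O$, then $p=q$.
\end{lem}

\begin{proof}
Take $x\in O\setminus\{p\}$, a minimizing unit speed geodesic $\gamma$ from $x$ to $p$, and an interior point $y$ of $\gamma$ lying in $O$. Then
\[
d_g(x,q)=d_g(x,p)=d_g(x,y)+d_g(y,p)=d_g(x,y)+d_g(y,q).
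\]
So the path that follows $\gamma$ up to $y$, and then a minimizing geodesic to $q$, is minimizing and therefore an unbroken geodesic. It has the same initial velocity and length as $\gamma$, and hence the same endpoint.
\end{proof}

Let $\cC_j$ be the algebra of continuous complex functions on $N_j$ that vanish at infinity, with the supremum norm. If $N_j$ is compact, these are all continuous functions. We use two classical facts, valid on locally compact Hausdorff spaces \cite{Co}.
\begin{itemize}
\item \emph{Stone--Weierstrass.} A family of real functions in $\cC_j$ that separates points and has no common zero generates a dense subalgebra of $\cC_j$.
\item \emph{Gelfand duality.} Every algebra isomorphism $\cC_2\to\cC_1$ has the form $a\mapsto a\circ\Phi$ for a homeomorphism $\Phi\colon N_1\to N_2$.
\end{itemize}
The next argument is modeled on \cite{B09,BD}.

\begin{prop}\label{prop:top}
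There is a homeomorphism $\Phi\colon N_1\to N_2$ such that
\begin{equation}\label{eq:module}
U(av)=(a\circ\Phi)\,Uv\qquad\text{for all }a\in\cC_2\text{ and }v\in L^2(N_2).
\end{equation}
\end{prop}

\begin{proof}
For $Y\Subset\cX$ and $0<r<\infty$ consider the functions
\[
e_j^{Y,r}=\max\{r-d_{g_j}(\cdot,Y),\,0\}=\int_0^r1_{M_j(Y,s)}\,ds\ \in\ \cC_j.
\]
They have no common zero in $N_j$. If all of them agree at $p$ and $q$, then $d_{g_j}(p,Y)=d_{g_j}(q,Y)$ for every $Y\Subset\cX$. Shrinking $Y$ to an arbitrary point of $\cX$ and using Lemma \ref{lem:separate}, we get $p=q$. So these functions generate a dense subalgebra of $\cC_j$.

Let $\cC_j$ act on $L^2(N_j)$ by multiplication. The operator norm equals the supremum norm, so $\cC_j$ becomes a norm closed algebra of operators. Integrating Proposition \ref{prop:U}(2) with respect to the radius gives
\[
Ue_2^{Y,r}U^{-1}=e_1^{Y,r}.
\]
Conjugation by $U$ is linear and preserves products and norms. It therefore maps $\cC_2$ isomorphically onto $\cC_1$. By Gelfand duality $UaU^{-1}=a\circ\Phi$ for a homeomorphism $\Phi$, which is \eqref{eq:module}.
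\end{proof}

\subsection{Recovery of Smooth and Riemannian Structures}\label{sub:smooth}

\begin{prop}\label{prop:smooth}
The map $\Phi$ is a diffeomorphism, and there is a nowhere vanishing $\kappa\in C^\infty(N_1)$ such that
\begin{equation}\label{eq:composition}
Uv=\kappa\,(v\circ\Phi)\qquad\text{for all }v\in C_0^\infty(N_2).
\end{equation}
Moreover, $\Phi(x)=x$ and $\kappa(x)=1$ for $x\in\cX$.
\end{prop}

\begin{proof}
For $v,\chi\in C_0^\infty(N_2)$, two applications of \eqref{eq:module} give
\[
(\chi\circ\Phi)\,Uv=U(\chi v)=(v\circ\Phi)\,U\chi.
\]
This holds at every point, since all terms are continuous by Proposition \ref{prop:U}(3). Given $p\in N_1$, choose $\chi$ with $\chi(\Phi(p))=1$ and set $\kappa(p)=(U\chi)(p)$. The identity shows that $\kappa(p)$ does not depend on $\chi$, and that \eqref{eq:composition} holds. If $\chi=1$ near $\Phi(p)$, then $\kappa=U\chi$ near $p$. So $\kappa$ is smooth. It has no zeros, because $U$ maps $C_0^\infty(N_2)$ onto $C_0^\infty(N_1)$.

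It follows that $v\circ\Phi=\kappa^{-1}Uv$ and $\psi\circ\Phi^{-1}=U^{-1}(\kappa\psi)$ are smooth for all $v\in C_0^\infty(N_2)$ and $\psi\in C_0^\infty(N_1)$. Taking cut off coordinate functions for $v$ and $\psi$ shows that $\Phi$ and $\Phi^{-1}$ are smooth.

Finally, let $x\in\cX$. By Proposition \ref{prop:U}(1) we have $\kappa(x)v(\Phi(x))=v(x)$ for all $v\in C_0^\infty(N_2)$. This forces $\Phi(x)=x$ and $\kappa(x)=1$.
\end{proof}

\begin{thm}\label{thm:isometry}
We have $g_1=\Phi^*g_2$ and, as differential operators on $N_1$,
\begin{equation}\label{eq:conjugate}
\cL_{g_1,A_1,V_1}=\kappa\,\cL_{\Phi^*g_2,\Phi^*A_2,\Phi^*V_2}\,\kappa^{-1}.
\end{equation}
\end{thm}

\begin{proof}
Definition \eqref{eq:L} is coordinate invariant, so $(\cL_2v)\circ\Phi=\cL_{\Phi^*g_2,\Phi^*A_2,\Phi^*V_2}(v\circ\Phi)$. Inserting \eqref{eq:composition} in $\cL_1U=U\cL_2$ therefore gives \eqref{eq:conjugate}. Conjugation by $\kappa$ does not change the principal symbol, so $g_1=\Phi^*g_2$.
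\end{proof}

\section{Recovery of the Lower Order Terms}\label{sec:lower}

It remains to compare the other coefficients in \eqref{eq:conjugate}.

\begin{thm}\label{thm:gauge}
We have $|\kappa|=1$, $A_1=\Phi^*A_2+i\kappa^{-1}d\kappa$ and $V_1=\Phi^*V_2$.
\end{thm}

\begin{proof}
Since $U$ is unitary and $\Phi$ preserves volume, \eqref{eq:composition} gives $\|\kappa\psi\|_{L^2}=\|\psi\|_{L^2}$ for all $\psi\in C_0^\infty(N_1)$. Hence $|\kappa|=1$, and the one-form $B=\Phi^*A_2+i\kappa^{-1}d\kappa$ is real. The product rule gives
\[
\kappa\,(d+i\Phi^*A_2)\,\kappa^{-1}=d+iB.
\]
As multiplication by $\kappa$ is unitary, the first line of \eqref{eq:L} turns \eqref{eq:conjugate} into
\[
\cL_{g_1,A_1,V_1}=\cL_{g_1,B,\Phi^*V_2}.
\]
By the second line of \eqref{eq:L}, the first order terms give $A_1=B$. The terms of order zero then give $V_1=\Phi^*V_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
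Proposition \ref{prop:smooth} and Theorems \ref{thm:isometry} and \ref{thm:gauge} give a pair $(\Phi,\kappa)$ with all five properties. Let $(\Phi',\kappa')$ be another such pair, and fix $x\in\cX_1$. Isometries preserve geodesics, so
\[
\Phi'\circ\exp_x=\exp_{\phi(x)}\circ\,d\phi_x=\Phi\circ\exp_x.
\]
Since $\exp_x$ is onto, $\Phi'=\Phi$. The formula for $A_1$ now gives $d(\kappa'/\kappa)=0$. As $N_1$ is connected and $\kappa'(x)=\kappa(x)$, we conclude that $\kappa'=\kappa$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:finite}]
Let $R=T/2$. After a time translation, \eqref{eq:data} holds on $(-R,R)\times\cX$ for sources supported in that set. In Section \ref{sec:geometry} use only such sources, take $\cF=\cF(\cX,R)$, and allow only radii $r\le R$. By assumption $M_j(\cX,R)=N_j$, so every compact subset of $N_j$ lies in $M_j(Y,R)$ for some $Y\Subset\cX$. Thus Lemma \ref{lem:local} and Proposition \ref{prop:U} hold with the same proofs, and the functions $e_j^{Y,R}$ have no common zero. If they all agree at $p$ and $q$, then $d_{g_j}(p,\cdot)=d_{g_j}(q,\cdot)$ on the nonempty open set $\{x\in\cX:d_{g_j}(p,x)<R\}$, and Lemma \ref{lem:separate} gives $p=q$. The rest of the argument is unchanged.
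\end{proof}

\end{document}
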